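\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\GK}{{\rm GKdim}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\td}{{\rm td}}
\newcommand{\gr}{{\rm gr}\,}

\begin{document}
\begin{center}
{\bf \large Chains of division algebras in cubic growth and beyond}\\
\vspace{7mm}
\centerline{AMS Subject Classification: 16P90, 16K40}
\centerline{Keywords: division algebras, GK dimension, growth, isoperimetric inequalities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A$ be a finitely generated domain of finite GK dimension over a field $K$. Suppose that $Q(A)$ contains a chain $K=D_0\subseteq\cdots\subseteq D_m$ of finitely generated division algebras, each left infinite dimensional over the one before. Zhang conjectured that $m\le \GK(A)$, and Bell proved this when $\GK(A)<3$. We show that if $m\ge3$ then the growth function of $A$ is bounded below by a positive multiple of $n^3(\log n)^{2m-6}$. In particular, the conjecture holds for all domains of cubic growth. We also prove the conjecture in every dimension for a class of filtered domains that contains the Weyl algebras, enveloping algebras and quantum affine spaces, and for all finitely generated subalgebras of finite GK dimension of the quotient division algebras of these examples.
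\end{abstract}

\section{Introduction}
Let $K$ be a field and let $A$ be a finitely generated $K$-algebra. A \emph{frame} for $A$ is a finite dimensional generating subspace $V$ with $1\in V$. The \emph{Gelfand-Kirillov dimension} (GK dimension) of $A$ is
\[ \GK(A)\ =\ \limsup_{n\to\infty}\frac{\log\dim(V^n)}{\log n}, \]
and does not depend on the frame. A domain of finite GK dimension satisfies the left and right Ore conditions, so it has a quotient division algebra $Q(A)$. These facts can be found in Krause and Lenagan \cite{KL}.

One would like $Q(A)$ to behave like a field of transcendence degree at most $\GK(A)$. Growth inside $Q(A)$ is no guide here, since the quotient division algebra of the Weyl algebra in characteristic zero contains a free algebra \cite{ML}. Towers of division subalgebras should be better behaved. By a \emph{chain of length $m$} in a division $K$-algebra $D$ we mean a sequence of division subalgebras
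\[ K\ =\ D_0\ \subseteq\ D_1\ \subseteq\ \cdots\ \subseteq\ D_m\ \subseteq\ D \]
such that, for $1\le i\le m$:
\begin{enumerate}
\item the left $D_{i-1}$-vector space $D_i$ is infinite dimensional;
\item $D_i$ is finitely generated as a division algebra over $K$.
\end{enumerate}
The following is Zhang's conjecture \cite[Conjecture 8.4]{Z}, in the form given in \cite{Bell1}.

\begin{conj}\label{conj: Z}
If $A$ is a finitely generated domain of finite GK dimension, then every chain in $Q(A)$ has length at most $\GK(A)$.
\end{conj}

Bell \cite{Bell1} proved that chains have length at most $2$ when $\GK(A)<3$. He later introduced a two-sided version ${\rm Ld}^*$ of Zhang's lower transcendence degree ${\rm Ld}$, and obtained the inequality ${\rm Ld}^*(D)\ge{\rm Ld}(E)+1$ for a finitely generated division algebra $D$ that is left infinite dimensional over $E$ \cite{Bell2}. This settles Small's conjecture on subfields. However, the two sides involve different invariants, so the inequality cannot be iterated, and Conjecture \ref{conj: Z} is left open in \cite{Bell2}. Schofield's stratiform length \cite{Sc} (see also \cite{YZ}) controls chains whose members are themselves built from finite extensions and Ore extensions. We know of no earlier bound on the length of an arbitrary chain that applies to all domains of cubic growth.

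Our first result is an estimate that improves with every step of the chain.

\begin{thm}\label{thm: growth}
Let $K$ be a field, let $A$ be a finitely generated $K$-algebra that is a domain of finite GK dimension, and let $V$ be a frame for $A$. If $Q(A)$ contains a chain of length $m\ge3$, then there is a constant $c>0$ such that
\[ \dim(V^n)\ \ge\ c\,n^3(\log n)^{2m-6}\qquad\text{for all } n\ge2. \]
\end{thm}

The case $m=3$ contains Bell's bound. The larger values of $m$ give the following.

\begin{cor}\label{cor: cubic}
Let $A$ and $V$ be as in Theorem \ref{thm: growth}.
\begin{enumerate}
\item If $\liminf_n \dim(V^n)/(n^3(\log n)^2)=0$, then Conjecture \ref{conj: Z} holds for $A$. In particular, it holds whenever $\dim(V^n)=O(n^3)$.
\item If $\dim(V^n)=O(n^3(\log n)^C)$ for some $C\ge0$, then every chain in $Q(A)$ has length at most $3+C/2$.
\end{enumerate}
\end{cor}

Our second result gives the conjectured bound in every dimension, under a hypothesis on Hilbert functions. A \emph{filtration} of $A$ will mean a sequence $1\in A_0\subseteq A_1\subseteq\cdots$ of finite dimensional subspaces with union $A$ and with $A_iA_j\subseteq A_{i+j}$. We call a filtration of a domain $A$ of finite GK dimension \emph{Hilbertian} if $\gr A$ is finitely generated and there is an integer $L\ge1$ with the following property. For every division subalgebra $E$ of $Q(A)$ and every nonzero $w\in A$, the function
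\[ h_{E,w}(n)\ =\ \dim_E(EwA_n) \]
agrees with a polynomial, for large $n$, on each residue class modulo $L$. Lemma \ref{lem: hilb} shows that this holds, for instance, whenever $\gr A$ is finitely generated and commutative.

\begin{thm}\label{thm: filt}
Let $A$ be a domain of finite GK dimension $d$ with a Hilbertian filtration. One can assign to each division subalgebra $E$ of $Q(A)$ an integer $\td(E)$ in such a way that:
\begin{enumerate}
\item $\td(K)=0$ and $\td(Q(A))=d$;
\item if $E\subseteq F$ then $\td(E)\le\td(F)$, with equality if and only if $F$ is finite dimensional as a left $E$-vector space.
\end{enumerate}
In particular, Conjecture \ref{conj: Z} holds for $A$. Moreover, every division subalgebra of $Q(A)$ is finitely generated, so condition 2 in the definition of a chain is automatic.
\end{thm}

The bound passes to many domains on which no filtration is given.

\begin{cor}\label{cor: embed}
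Let $B$ be a Weyl algebra of any rank, the enveloping algebra of a finite dimensional Lie algebra, or a quantum affine space. Then Conjecture \ref{conj: Z} holds for every finitely generated subalgebra $A$ of $Q(B)$ of finite GK dimension.
\end{cor}

We do not prove Conjecture \ref{conj: Z} in general. It remains open even for domains of GK dimension $3$ whose growth is slightly faster than cubic.

We take from \cite{Bell1}, where it is credited to Smoktunowicz, the device of counting the vectors that stay in a given subspace under a sequence of multiplications. The plan of setting a left-hand estimate against a right-hand one comes from \cite{Bell2}. We add two ingredients. The first is that the successive products of generic generators are independent on the side needed for a one-sided estimate. The second is a filtration of Harder--Narasimhan type \cite{HN,Gr}, which lets us apply that estimate at many scales at once. Together they give an inequality that can be iterated along a chain. No theorem of \cite{Bell1} or \cite{Bell2} is used in the proofs.

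Section 2 contains the proofs of Theorem \ref{thm: growth} and Corollary \ref{cor: cubic}, and Section 3 those of Theorem \ref{thm: filt} and Corollary \ref{cor: embed}. Section 4 records some consequences and an inequality that would give the full conjecture.

\section{Quotient division algebras of domains of nearly cubic growth}
Throughout, ``subspace'' and $\dim$ refer to $K$ unless another division algebra is named, and logarithms are natural. We say that a subspace $S$ \emph{generates} a division algebra $F$ if $S$ is finite dimensional, contains $1$, and generates $F$ as a division algebra over $K$.

Let $E$ be a division algebra, let $M$ be a left $E$-vector space, and let $W$ be a finite dimensional subspace of $M$. For a finite dimensional subspace $S$ of $E$ containing $1$, we put
\[ \partial_S(W)=\dim(SW/W),\qquad \rk_E(W)=\dim_E(EW),\qquad \mu_E(W)=\max_{0\ne U\subseteq W}\frac{\dim U}{\rk_E(U)}. \]
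The last quantity is defined for $W\ne0$, and satisfies $1\le\mu_E(W)\le\dim W$. If $U\subseteq W$ then $SU\subseteq SW$, and so
\begin{equation}\label{eq: sub}
\partial_S(U)\ \le\ \partial_S(W)+\dim(W/U).
\end{equation}
We begin with two simple observations.

\begin{lem}\label{lem: stable}
Let $S$ generate $F$, and let $E$ be a division subalgebra over which $F$ is left infinite dimensional. Then no nonzero finite dimensional left $E$-subspace $Y$ of $F$ satisfies $YS\subseteq Y$.
\end{lem}
\noindent{\bf Proof.} An injective $E$-linear endomorphism of $Y$ is bijective, so $\{f\in F : Yf\subseteq Y\}$ is a division subalgebra. If it contained $S$ it would be all of $F$, and then $Y=F$. \qed

\begin{lem}\label{lem: flag}
Let $0=M_0\subseteq M_1\subseteq\cdots\subseteq M_r=EW$ be left $E$-subspaces, and let $W^{(i)}$ be the image of $W\cap M_i$ in $M_i/M_{i-1}$. Then $\sum_i\partial_S(W^{(i)})\le\partial_S(W)$.
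\end{lem}
\noindent{\bf Proof.} We have $\dim W=\sum_i\dim W^{(i)}$, and the same holds for $SW$. Now use $SW^{(i)}\subseteq(SW)^{(i)}$. \qed

\vskip 2mm
We next construct the Harder--Narasimhan filtration of $W$ with respect to $E$. The construction is standard (compare \cite{Gr}), but we include what we need. For real $x>0$ let $\varphi_x(U)=\dim U-x\,\rk_E(U)$. Since $E(U\cap U')\subseteq EU\cap EU'$, we have
\begin{equation}\label{eq: super}
\varphi_x(U+U')+\varphi_x(U\cap U')\ \ge\ \varphi_x(U)+\varphi_x(U').
\end{equation}
The subspaces of $W$ that maximize $\varphi_x$ are therefore closed under sums. We write $W_x$ for the largest of them.

\begin{lem}\label{lem: HN}
Let $W\ne0$ and let $0<x\le y$.
\begin{enumerate}
\item $W_x=W\cap EW_x$. Also $W_x=W$ for $x\le1$, and $W_x\ne0$ if and only if $x\le\mu_E(W)$.
\item If $W'$ is a finite dimensional subspace of $M$ containing $W$, then $W_y\subseteq W'_x$. In particular $W_y\subseteq W_x$.
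\item $\rk_E(W_x)-\rk_E(W_y)\le x^{-1}\dim(W_x/W_y)$.
\item Every nonzero subspace $Z$ of the image of $W$ in $M/EW_y$ has $\mu_E(Z)\le y$.
\item $\dim W=\int_0^\infty\rk_E(W_x)\,dx$.
\end{enumerate}
\end{lem}
\noindent{\bf Proof.} The space $W\cap EW_x$ contains $W_x$ and has the same rank, so the two are equal. For $U\subseteq W$ we have $\rk_E(W)-\rk_E(U)\le\dim(W/U)$, so $W$ maximizes $\varphi_x$ when $x\le1$. Finally, $W_x\ne0$ exactly when $\varphi_x(U)\ge0$ for some nonzero $U\subseteq W$. This proves 1.

For 2, let $U=W_y\cap W'_x$. Then
\[ \varphi_x(W_y)-\varphi_x(U)=\varphi_y(W_y)-\varphi_y(U)+(y-x)\big(\rk_E(W_y)-\rk_E(U)\big)\ \ge\ 0. \]
By (\ref{eq: super}), $\varphi_x(W_y+W'_x)\ge\varphi_x(W'_x)$, and so $W_y\subseteq W'_x$.

Part 3 is the inequality $\varphi_x(W_x)\ge\varphi_x(W_y)$. By 1, the image in part 4 is $W/W_y$. Its subspace $U/W_y$ has rank $\rk_E(U)-\rk_E(W_y)$, so 4 follows from $\varphi_y(U)\le\varphi_y(W_y)$.

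The function $x\mapsto\varphi_x(W_x)$ is a maximum of finitely many affine functions. Its slope is $-\rk_E(W_x)$ away from finitely many points, it tends to $\dim W$ as $x\to0$, and it vanishes for large $x$. This gives 5. \qed

\vskip 2mm
The following lemma is our only use of multiplication on the right. It is a counterpart of an estimate in \cite[Section 4]{Bell2}.

\begin{lem}\label{lem: right}
Let $S$ generate $D$, and let $E$ be a division subalgebra over which $D$ is left infinite dimensional. Then every nonzero finite dimensional subspace $W$ of $D$ satisfies
\[ \mu_E(W)\ \le\ \dim(WS/W). \]
\end{lem}
\noindent{\bf Proof.} Right multiplication by a nonzero $s\in S$ is a left $E$-linear automorphism of $D$. Hence $W_xs=(Ws)_x\subseteq(WS)_x$ by Lemma \ref{lem: HN}(2), and
\[ EW_x\ \subseteq\ EW_xS\ \subseteq\ E(WS)_x. \]
If $x\le\mu_E(W)$ then $W_x\neq0$, and the first inclusion is strict by Lemma \ref{lem: stable}. Thus $\rk_E((WS)_x)-\rk_E(W_x)$ is always nonnegative, and is at least $1$ for $0<x\le\mu_E(W)$. Integrate and apply Lemma \ref{lem: HN}(5). \qed

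\vskip 2mm
Suppose that $F$ is left infinite dimensional over $E$. It is easy to find left $E$-independent words by adding one generator at a time on the right. We need words that grow on the \emph{left}, and we find them by a genericity argument.

\begin{lem}\label{lem: generic}
Let $x_1(t),\ldots,x_p(t)$ be polynomials in a central variable $t$ with coefficients in a left $E$-vector space. If their values are left $E$-independent at one point of $K$, then they are independent at all but finitely many points of $K$.
\end{lem}
\noindent{\bf Proof.} We may assume that the point is $0$. Apply an $E$-linear map to $E^p$ that takes the $x_i(0)$ to the standard basis. The images of the $x_i(t)$ are the rows of a matrix $P(t)$ over $E[t]$ with $P(0)=I$, say of degree $e$. It suffices to show that the monic matrix polynomial $\widetilde P(z)=z^eP(1/z)$ is singular at only finitely many $\zeta\in K$.

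The module $N=E[z]^p/E[z]^p\widetilde P(z)$ is finite dimensional over $E$. If $\widetilde P(\zeta)$ is singular then $N/(z-\zeta)N\ne0$, so $\zeta$ is an eigenvalue of the $E$-linear operator $z$ on $N$. Eigenvectors for distinct eigenvalues in $K$ are $E$-independent, and the result follows. \qed

\begin{lem}\label{lem: path}
Suppose that $K$ is infinite. Let $S$ generate $F$, and let $E$ be a division subalgebra over which $F$ is left infinite dimensional. For every $\ell\geq 0$ there are $s_1,\ldots,s_\ell\in S$ such that
\[ 1,\quad s_1,\quad s_2s_1,\quad\ldots,\quad s_\ell\cdots s_2s_1 \]
are left $E$-independent.
\end{lem}
\noindent{\bf Proof.} For a tuple $(s_1,\ldots,s_n)$ of elements of $S$, write $g_0=1$ and $g_i=s_i\cdots s_1$. Suppose that the lemma is false, and let $\ell\ge1$ be the least integer for which it fails. We claim that $g_0,\ldots,g_n$ span a left $E$-space of dimension at most $\ell$, for every $n\ge\ell$ and every tuple.

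If not, there are indices $i_0<\cdots<i_\ell\leq n$ for which some tuple satisfies the condition
\begin{center}
$(C)$\qquad $g_{i_0},\ldots,g_{i_\ell}$ are left $E$-independent.
\end{center}
By the minimality of $\ell$, for each $k$ with $0\le k\le n-\ell$ some tuple satisfies the condition
\begin{center}
$(C_k)$\qquad the $\ell$ elements $s_{k+j}\cdots s_{k+1}$, $0\le j<\ell$, are left $E$-independent,
\end{center}
where the empty product is $1$. Choose one tuple for each of these finitely many conditions. Lagrange interpolation gives a polynomial curve through all of them in the vector space of $n$-tuples. By Lemma \ref{lem: generic}, some point of the curve satisfies all the conditions at once.

Consider this point. The lemma fails for $\ell$, so $(C_k)$ forces $s_{k+\ell}\cdots s_{k+1}$ into the left $E$-span of the elements listed in $(C_k)$. Multiplying on the right by $g_k$, we get
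\[ g_{k+\ell}\ \in\ Eg_k+\cdots+Eg_{k+\ell-1}\qquad(0\le k\le n-\ell). \]
Thus all the $g_i$ lie in $Eg_0+\cdots+Eg_{\ell-1}$. This contradicts $(C)$ and proves the claim.

Now fix $s_1,\ldots,s_{\ell-1}$ so that $g_0,\ldots,g_{\ell-1}$ are independent, and let $X$ be their left $E$-span. The claim applies to every extension of this tuple, so $S^kg_{\ell-1}\subseteq X$ for all $k$. Hence $Y=\sum_kES^k\subseteq Xg_{\ell-1}^{-1}$ is finite dimensional over $E$. Since $YS\subseteq Y$, this contradicts Lemma \ref{lem: stable}. \qed

\vskip 2mm
We combine this with the counting argument of \cite[Lemma 2.1]{Bell1}.

\begin{lem}\label{lem: rank}
Let $K$, $S$, $E$ and $F$ be as in Lemma \ref{lem: path}, and let $U$ be a nonzero finite dimensional subspace of a left $F$-vector space. If $b$ and $\mu$ are positive real numbers with $\partial_S(U)\le b$ and $\mu_F(U)\le\mu$, then
\[ \rk_E(U)\ \ge\ \frac{(\dim U)^2}{4b\mu}. \]
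\end{lem}
\noindent{\bf Proof.} Let $\ell=\lfloor\dim U/(2b)\rfloor$, and take $g_i=s_i\cdots s_1$, $0\le i\le\ell$, as in Lemma \ref{lem: path}. Put
\[ Z_i=\{u\in U : g_ju\in U\text{ for }0\le j\le i\}. \]
Then $Z_0=U$, and $Z_{i+1}$ is the kernel of the map $Z_i\to SU/U$ induced by $u\mapsto s_{i+1}g_iu$. Therefore $\dim Z_\ell\ge\dim U-\ell b\ge\dim U/2$. It follows that $Z_\ell$ contains left $F$-independent elements $u_1,\ldots,u_r$ with $r\ge\dim U/(2\mu)$. The $(\ell+1)r$ elements $g_iu_j$ lie in $U$ and are left $E$-independent. Since $\ell+1\ge\dim U/(2b)$, we are done. \qed

\vskip 2mm
We come to the main estimate. It is stated for subspaces of arbitrary vector spaces, and this is what allows it to be proved by induction.

\begin{prop}\label{prop: iso}
Suppose that $K$ is infinite. Let $K=D_0\subseteq\cdots\subseteq D_j$ be a chain of length $j\ge2$, and let $S_1\subseteq\cdots\subseteq S_j$ be subspaces such that $S_i$ generates $D_i$. There is a constant $c>0$ such that
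\[ \partial_{S_j}(W)\ \ge\ c\,\frac{(1+\log\mu)^{j-2}}{\sqrt\mu}\,\dim W \]
for every nonzero finite dimensional subspace $W$ of a left $D_j$-vector space and every real $\mu\ge\mu_{D_j}(W)$.
\end{prop}
\noindent{\bf Proof.} Write $N=\dim W$. We use induction on $j$.

Let $j=2$ and $b=\partial_{S_2}(W)$. Choose a left $D_1$-basis of $D_1W$ inside $W$, and apply Lemma \ref{lem: flag} to the complete flag that it defines. Each $W^{(i)}$ is nonzero. None is stable under $S_1$, since it would then be stable under $D_1$ (as in Lemma \ref{lem: stable}), and $D_1$ is infinite dimensional. Hence
\[ b\ \ge\ \partial_{S_1}(W)\ \ge\ \rk_{D_1}(W)\ >\ 0. \]
Lemma \ref{lem: rank} gives $\rk_{D_1}(W)\ge N^2/(4b\mu)$, and so $b\ge N/(2\sqrt\mu)$.

Now suppose that the statement holds for $j$ with constant $c$, and consider a chain of length $j+1$. Put $E=D_j$, $F=D_{j+1}$, $S=S_{j+1}$ and $a=j-2$. Let $W$ lie in a left $F$-vector space, let $\mu\ge\mu_F(W)$, and put $b=\partial_S(W)$. By the inductive hypothesis $b>0$. Using the Harder--Narasimhan filtration \emph{with respect to $E$}, define
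\[ U_i=W_{4^i},\qquad n_i=\dim(U_i/U_{i+1})\qquad(i\ge0). \]
Thus $U_0=W$, and $U_i=0$ for large $i$.

We first apply Lemma \ref{lem: flag} to the flag formed by the spaces $EU_i$. By Lemma \ref{lem: HN}(1) and (4), the piece of $W$ in $EU_i/EU_{i+1}$ has dimension $n_i$, and if it is nonzero then its value of $\mu_E$ is at most $4^{i+1}$. The inductive hypothesis shows that its $S_j$-boundary is at least $c\,2^{-i-1}(i+1)^an_i$. Therefore
\begin{equation}\label{eq: layers}
\sum_{i\ge0}2^{-i}(i+1)^an_i\ \le\ 2b/c.
\end{equation}

Next we apply Lemma \ref{lem: rank} to the spaces $U_k$. Put
\[ p_k=\sum_{i<k}n_i,\qquad q_k=\sum_{i\ge k}4^{-i}n_i, \]
and let $k_0$ be the largest $k$ with $p_k\le N/2$. Let $0\le k\le k_0$. Then $\dim U_k\ge N/2$ and $\mu_F(U_k)\le\mu$. Moreover $\partial_S(U_k)\le b+p_k$ by (\ref{eq: sub}), and $\rk_E(U_k)\le q_k$ by Lemma \ref{lem: HN}(3). Lemma \ref{lem: rank} yields $(b+p_k)q_k\ge N^2/(16\mu)$. By the inequality of the arithmetic and geometric means,
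\begin{equation}\label{eq: scale}
2^{-k}(b+p_k)+2^kq_k\ \ge\ \frac{N}{2\sqrt\mu}\qquad(0\le k\le k_0).
\end{equation}

We multiply (\ref{eq: scale}) by $(k+1)^a$ and sum over $k$. Let $C=\sum_{k\ge0}2^{-k}(k+1)^a$. Since $i+k+1\le(i+1)(k+1)$, the coefficient of $n_i$ on the left of the resulting inequality is at most
\[ \sum_{k>i}2^{-k}(k+1)^a+4^{-i}\sum_{k\le i}2^k(k+1)^a\ \le\ (C+2)\,2^{-i}(i+1)^a. \]
By (\ref{eq: layers}), the left side is at most $(C+2(C+2)/c)\,b$. On the right we have $\sum_{k=0}^{k_0}(k+1)^a\ge(k_0+1)^{a+1}/(a+1)$. So there is $c_1>0$, depending only on $c$ and $a$, with
\begin{equation}\label{eq: many}
b\ \ge\ c_1\,\frac{(k_0+1)^{a+1}}{\sqrt\mu}\,N.
\end{equation}

If $2^{k_0}\ge\mu^{1/4}$ then $k_0+1\ge(1+\log\mu)/4$, and (\ref{eq: many}) is the required estimate. Otherwise, the definition of $k_0$ and (\ref{eq: layers}) give
\[ N/2\ <\ \sum_{i\le k_0}n_i\ \le\ 2^{k_0}\cdot 2b/c\ \le\ 2\mu^{1/4}b/c. \]
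Thus $b\ge cN\mu^{-1/4}/4$. This also suffices, because $\mu^{-1/4}(1+\log\mu)^{a+1}$ is bounded for $\mu\ge1$. \qed

\vskip 2mm
The proposition gives isoperimetric inequalities that need no hypothesis on growth.

\begin{thm}\label{thm: iso}
Let $K$ be any field, and let $D$ be a finitely generated division algebra over $K$ that contains a chain of length $m\ge2$. There are a subspace $S$ generating $D$ and a constant $c>0$ such that the following hold for every subspace $W$ of $D$ of finite dimension $N\ge1$:
\begin{enumerate}
\item $\dim(SW/W)\ \ge\ c\,N^{1/2}(1+\log N)^{m-2}$;
\item if $m\ge3$, then $\max\{\dim(SW/W),\dim(WS/W)\}\ \ge\ c\,N^{2/3}(1+\log N)^{(2m-6)/3}$.
\end{enumerate}
\end{thm}
\noindent{\bf Proof.} Choose $S_1\subseteq\cdots\subseteq S_m\subseteq S$ so that $S_i$ generates $D_i$ and $S$ generates $D$.

We may assume that $K$ is infinite. Indeed, let $t$ be a central variable. Elements of $D_i$ that are left independent over $D_{i-1}$ remain so over $D_{i-1}(t)$, as one sees by clearing denominators and comparing coefficients. So the $D_i(t)$ form a chain in $D(t)$ over $K(t)$. Extending scalars in $S_i$, $S$ and $W$ changes none of the dimensions in the statement.

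Part 1 is Proposition \ref{prop: iso} with $j=m$ and $\mu=N$. For part 2, let $\Delta$ denote the maximum. Since $D$ is left infinite dimensional over $D_{m-1}$, Lemma \ref{lem: right} gives $1\le\mu_{D_{m-1}}(W)\le\Delta$. Proposition \ref{prop: iso} with $j=m-1$ and $\mu=\Delta$ then gives
\[ \Delta^{3/2}\ \ge\ c_1N(1+\log\Delta)^{m-3} \]
for a constant $c_1>0$. In particular $\Delta\ge\max\{1,(c_1N)^{2/3}\}$, so $1+\log\Delta\ge c_2(1+\log N)$ for a constant $c_2>0$. Substituting this into the display completes the proof. \qed

\vskip 2mm
We can now deduce the results on growth.

\vskip 2mm
\noindent{\bf Proof of Theorem \ref{thm: growth}.} Let $f(n)=\dim(V^n)$. As $A$ is infinite dimensional, $f(n)\ge n+1$. Take $S\subseteq Q(A)$ and $c$ from Theorem \ref{thm: iso}. By the Ore conditions, there are nonzero $u,u'\in A$ and $r\ge1$ with $uS\subseteq V^r$ and $Su'\subseteq V^r$. Hence $SV^n$ and $V^nS$ both have dimension at most $f(n+r)$, and
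\[ f(n+r)\ \ge\ f(n)+c\,f(n)^{2/3}\lambda(n),\qquad\text{where }\lambda(n)=(1+\log f(n))^{(2m-6)/3}. \]
Put $g(n)=f(n)^{1/3}$. Choose $\varepsilon>0$ so small that $7\varepsilon\le c$ and $\varepsilon\lambda(n)\le g(n)$ for all $n$. Then
\[ (g(n)+\varepsilon\lambda(n))^3\ \le\ f(n)+7\varepsilon f(n)^{2/3}\lambda(n)\ \le\ f(n+r). \]
It follows that $g(k+r)\ge g(k)+\varepsilon(\log k)^{(2m-6)/3}$ for all $k\ge2$. For large $n$, add these inequalities over those $k=n-r,\,n-2r,\ldots$ that are at least $n/2$. We obtain
\[ g(n)\ \ge\ \frac{\varepsilon n}{4r}\,(\log(n/2))^{(2m-6)/3}. \]
Cubing, and decreasing the constant to accommodate small $n$, gives the theorem. \qed

\vskip 2mm
\noindent{\bf Proof of Corollary \ref{cor: cubic}.} Part 2 is immediate from Theorem \ref{thm: growth}. Under the hypothesis of part 1, the theorem shows that a chain has length $m\le3$, and that $\GK(A)\ge3$ if $m=3$. If $m=2$, then Theorem \ref{thm: iso}(1) gives $f(n+r)\ge f(n)+cf(n)^{1/2}$ in the notation above. So $f(n)^{1/2}$ grows at least linearly, and $\GK(A)\ge2$. If $m=1$, then $A$ is infinite dimensional and $\GK(A)\ge1$. \qed

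\section{Quotient division algebras of filtered domains}
We first show that Hilbertian filtrations are common. The proof is the usual argument with Hilbert series (compare \cite{SZ}), carried out over a division algebra.

\begin{lem}\label{lem: hilb}
Let $R$ be a connected graded $K$-algebra of finite global dimension and finite GK dimension, such that $E\otimes_KR$ is right noetherian for every division $K$-algebra $E$. Let $A$ be a filtered domain of finite GK dimension. If a graded homomorphism $R\to\gr A$ makes $\gr A$ a finitely generated right $R$-module, then the filtration of $A$ is Hilbertian.
\end{lem}
\noindent{\bf Proof.} The algebra $R$ is noetherian and connected graded, so $R$ and $\gr A$ are finitely generated. Given $E\subseteq Q(A)$ and $w\in A$, put $A_{-1}=0$ and
\[ M=\bigoplus_{n\ge0}EwA_n/EwA_{n-1}. \]
This is a cyclic graded right $E^{\rm op}\otimes\gr A$-module, and hence a finitely generated module over $R'=E^{\rm op}\otimes R$. Since $R'$ is right noetherian and its degree zero part is a division algebra, $M$ has a minimal graded free $R'$-resolution with finitely generated terms. This is also a minimal free resolution over $R$, so it has finite length. Therefore
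\[ \sum_n\dim_E(M_n)\,t^n\ =\ p(t)H_R(t) \]
with $p\in\mathbb Z[t]$, where $H_R$ is the Hilbert series of $R$.

The same argument for the trivial $R$-module gives $H_R=1/q$, with $q\in\mathbb Z[t]$ and $q(0)=1$. As $R$ has polynomial growth, $q$ has no zeros in the open unit disc. The reciprocals of its zeros are thus algebraic integers all of whose conjugates have modulus at most $1$. By Kronecker's theorem they are roots of unity, of order dividing $L$, say. The generating function of $h_{E,w}$ is $p(t)/((1-t)q(t))$, and all its poles are $L$th roots of unity. The result follows, as $L$ depends only on $R$. \qed

\vskip 2mm
By the Hilbert basis theorem, $R$ may be a polynomial ring with positive weights, or more generally a connected graded iterated Ore extension of $K$ formed with automorphisms. So the lemma covers Weyl algebras, enveloping algebras of finite dimensional Lie algebras, all filtered domains for which $\gr A$ is finitely generated and commutative, quantum affine spaces, and quantum matrices.

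\vskip 2mm
\noindent{\bf Proof of Theorem \ref{thm: filt}.} Let $E$ be a division subalgebra of $Q(A)$, and let $w\in A$ be nonzero. The function $h_{E,w}$ is positive and nondecreasing, so its $L$ polynomials have the same leading term. Thus $h_{E,w}(n)\sim e\,n^\gamma$, where $\gamma\ge0$ is an integer and $e>0$. Each of these polynomials takes integer values along its residue class, so $\gamma!\,L^\gamma e$ is an integer. The set of all pairs $(\gamma,e)$ with these properties is well ordered by the lexicographic order. Let $(\gamma_E,e_E)$ be the least pair that occurs for $E$ as $w$ varies, and suppose that it is attained at $w_E$. We define
\[ \td(E)\ =\ d-\gamma_E. \]

Clearly $\gamma_{Q(A)}=0$. If $\gr A$ is generated in degrees at most $r$, where $r\geq 1$, then $V=A_r$ is a frame with $A_n\subseteq V^n\subseteq A_{rn}$ for $n\ge1$. Since $h_{K,w}(n)=\dim A_n$, we get $\gamma_K=d$. This proves 1.

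Let $E\subseteq F$, and let $f_1,\ldots,f_k\in F$ be left $E$-independent. By the Ore condition, there are a nonzero $w\in A$ and an integer $s$ such that $w_E^{-1}f_iw\in A_s$ for all $i$. If $y_1,\ldots,y_\ell\in wA_n$ are left $F$-independent, then the elements $f_iy_j$ are left $E$-independent and lie in $w_EA_{n+s}$. Hence
\[ h_{E,w_E}(n+s)\ \ge\ k\,h_{F,w}(n)\qquad\text{for all }n. \]
The pair belonging to $h_{F,w}$ is at least $(\gamma_F,e_F)$, and therefore
\begin{equation}\label{eq: lex}
(\gamma_E,e_E)\ \ge\ (\gamma_F,\,k\,e_F).
\end{equation}
Taking $k=1$ gives $\td(E)\le\td(F)$. If $F$ is left infinite dimensional over $E$, then (\ref{eq: lex}) holds for every $k$, which forces $\gamma_E>\gamma_F$. If instead $F$ has finite left dimension $k$ over $E$, then $h_{E,w_F}\le k\,h_{F,w_F}$, and so $\gamma_E\le\gamma_F$. This proves 2. It follows that $\td(D_i)\ge i$ along a chain, so $m\le d$.

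Finally, if $E\subsetneq F$ then (\ref{eq: lex}) holds with $k=2$, so $(\gamma_E,e_E)>(\gamma_F,e_F)$. By well ordering, the division subalgebras of $Q(A)$ satisfy the ascending chain condition. Hence each of them is finitely generated. \qed

\vskip 2mm
The finite generation statement is in the spirit of a theorem of Resco, Small and Wadsworth \cite{RSW}, who deduce finite generation of subfields from the noetherian property of tensor products. The bound $m\le d$ is attained by the Weyl algebras, as one sees by adjoining the standard generators one at a time.

\vskip 2mm
\noindent{\bf Proof of Corollary \ref{cor: embed}.} The algebra $B$ has a basis of ordered monomials in generators $x_1,\ldots,x_d$, where $d=\GK(B)$. Its filtration by degree is Hilbertian by Lemma \ref{lem: hilb}. Let $\nu(b)\in\mathbb Z^d$ be the exponent of the leading monomial of a nonzero $b\in B$ in the degree-lexicographic order. Then $\nu(bb')=\nu(b)+\nu(b')$, so $\nu$ extends to a group homomorphism $Q(B)^\times\to\mathbb Z^d$. By clearing denominators, we see that a nonempty sum of nonzero elements with distinct values of $\nu$ is nonzero.

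Let $E=Q(A)\subseteq Q(B)$, let $H=\nu(E^\times)$, and let $\tau$ be the rank of $H$. The group $H$ is generated by the values of the nonzero elements of $A$, so we can choose $a_1,\ldots,a_\tau\in A$ with linearly independent values. The products $a_1^{i_1}\cdots a_\tau^{i_\tau}$ have distinct values and are therefore $K$-independent. Hence $\GK(A)\ge\tau$.

After renumbering, we may assume that $\nu(x_1),\ldots,\nu(x_{d-\tau})$ are linearly independent modulo $H$. For any nonzero $w\in B$, the elements $wx_1^{i_1}\cdots x_{d-\tau}^{i_{d-\tau}}$ have values in distinct cosets of $H$, so they are left $E$-independent. Thus $h_{E,w}(n)\ge\binom{n+d-\tau}{d-\tau}$, and $\gamma_E\ge d-\tau$. By Theorem \ref{thm: filt} applied to $B$, a chain of length $m$ in $Q(A)$ satisfies
\[ m\ \le\ \td(E)\ \le\ \tau\ \le\ \GK(A). \]
This completes the proof. \qed

\section{Concluding remarks}
Bell \cite[Conjecture 3.1]{Bell1} also conjectured that $Q(A)$ is left finite dimensional over every division subalgebra isomorphic to $Q(A)$. This now holds, for isomorphisms of $K$-algebras, whenever $\dim(V^n)=O(n^3(\log n)^C)$ for some $C$. It also holds for the algebras of Theorem \ref{thm: filt} and Corollary \ref{cor: embed}. Indeed, if $Q=Q(A)$ were left infinite dimensional over the image of a $K$-algebra endomorphism $\phi$, then
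\[ K\subseteq\phi^{m-1}(Q)\subseteq\cdots\subseteq\phi(Q)\subseteq Q \]
would be a chain of length $m$ for every $m$.

Theorem \ref{thm: iso} can be read in terms of the invariants of \cite{Z} and \cite{Bell2}. Let $D$ be a finitely generated division algebra. A chain of length $2$ in $D$ forces ${\rm Ld}(D)\ge2$, and a chain of length $3$ forces ${\rm Ld}^*(D)\ge3$. So the bound $m\le{\rm Ld}^*(D)$, proposed in \cite{Bell2}, holds whenever ${\rm Ld}^*(D)<3$, whether or not $D$ is the quotient division algebra of a domain of finite GK dimension.

The obstacle to proving Conjecture \ref{conj: Z} in general is the exponent $1/2$ in Proposition \ref{prop: iso}. Each scale in (\ref{eq: scale}) contributes the same amount, and there are only logarithmically many scales. We expect that each step of a chain should instead improve the exponent.

\begin{conj}\label{conj: new}
Under the hypotheses of Proposition \ref{prop: iso}, there is a constant $c>0$ such that $\partial_{S_j}(W)\ge c\,\mu_{D_j}(W)^{-1/j}\dim W$ for every nonzero finite dimensional subspace $W$ of a left $D_j$-vector space.
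\end{conj}

We have proved this for $j=2$. Given the case $j=m-1$, the proofs of Theorems \ref{thm: iso} and \ref{thm: growth} would show that a chain of length $m$ forces $\dim(V^n)\ge c\,n^m$. Thus Conjecture \ref{conj: new} implies Conjecture \ref{conj: Z}, and the case $j=3$ alone would settle all domains of GK dimension less than $4$.

\end{document}
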